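\documentclass[a4paper,reqno,10pt]{amsart}

\usepackage{amssymb,amsmath,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\Hom}{\operatorname{Hom}\nolimits}
\newcommand{\End}{\operatorname{End}\nolimits}
\newcommand{\Ext}{\operatorname{Ext}\nolimits}
\newcommand{\Aut}{\operatorname{Aut}\nolimits}
\newcommand{\Cok}{\operatorname{Cok}\nolimits}
\newcommand{\Ker}{\operatorname{Ker}\nolimits}
\newcommand{\rad}{\operatorname{rad}\nolimits}
\newcommand{\op}{\mathrm{op}}
\renewcommand{\mod}{\mathsf{mod}\hspace{.01in}}
\newcommand{\proj}{\mathsf{proj}\hspace{.01in}}
\newcommand{\Fac}{\mathsf{Fac}\hspace{.01in}}
\newcommand{\KKb}{\mathsf{K}^{\rm b}}
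\newcommand{\TT}{\mathcal T}
\newcommand{\FF}{\mathcal F}
\newcommand{\WW}{\mathcal W}
\newcommand{\GG}{\mathcal G}
\newcommand{\UU}{\mathcal U}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}

\begin{document}
\title{$\tau$-tilting theory without rigidity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Over a finite dimensional algebra with $n$ simple modules, the $g$-vectors of the summands of a support $\tau$-tilting pair form a basis of $\Z^n$, and an almost complete pair has exactly two complements. We extend these theorems of Adachi, Iyama and Reiten from $\tau$-rigid modules to arbitrary general projective presentations.

For any set of pairwise compatible indecomposable $g$-vectors, we show that the associated primitive vectors are part of a basis of $\Z^n$. Such a set has $n$ elements only if it comes from a support $\tau$-tilting pair. If it has $n-1$ elements, then it has two complements when it is rigid and none otherwise. The $g$-vector fan extends to a nonsingular fan containing all rational points. As applications, we prove the conjecture of Cerulli Irelli, Labardini-Fragoso and Schr\"oer on component clusters, and the conjecture of Asai and Iyama on TF equivalence classes for all tame $g$-vectors.
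\end{abstract}
\maketitle
\tableofcontents

\section*{Introduction}
Throughout, $k$ is an algebraically closed field of any characteristic and $\Lambda$ is a basic finite dimensional $k$-algebra. We write $\mod\Lambda$ and $\proj\Lambda$ for the categories of finitely generated left modules and of finitely generated projective left modules, and $P(1),\dots,P(n)$ for the indecomposable projectives. The elements of $K_0:=K_0(\proj\Lambda)\simeq\Z^n$ are called \emph{$g$-vectors}, or just \emph{vectors}.

Adachi, Iyama and Reiten \cite{AIR} showed that $\tau$-rigid pairs have the following properties.
\begin{itemize}
\item[(i)] A basic $\tau$-rigid pair has at most $n$ indecomposable summands, and it can be completed to one with $n$ summands, that is, to a support $\tau$-tilting pair.
\item[(ii)] The $g$-vectors of its indecomposable summands are part of a basis of $K_0$.
\item[(iii)] If it has $n-1$ summands, then it has exactly two complements.
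\end{itemize}
In general, many vectors do not come from $\tau$-rigid pairs. Every vector does have a general projective presentation, and Derksen and Fei \cite{DF} described how this presentation decomposes. Its summands have no extensions with each other, but they may have self-extensions. By work of Plamondon \cite{P}, general presentations correspond to the generically $\tau$-reduced components of module varieties. Our purpose is to find out what becomes of (i)--(iii) when self-extensions are allowed.

Write a vector as $\theta=[P_0^\theta]-[P_1^\theta]$, where the two projectives have no common non-zero summand, and put $\Hom(\theta):=\Hom_\Lambda(P_1^\theta,P_0^\theta)$. Regarding morphisms as complexes in degrees $-1$ and $0$, we put
\[E(f,g):=\Hom_{\KKb(\proj\Lambda)}(f,g[1]),\qquad
e(\theta,\eta):=\min\{\dim_kE(f,g)\mid f\in\Hom(\theta),\ g\in\Hom(\eta)\}.\]

\begin{definition}
\begin{itemize}
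\item[(a)] Vectors $\theta$ and $\eta$ are \emph{compatible} if $e(\theta,\eta)=0=e(\eta,\theta)$.
\item[(b)] A vector $\theta$ is \emph{indecomposable} if a general element of $\Hom(\theta)$ is indecomposable. It is \emph{rigid} if $E(f,f)=0$ for some $f\in\Hom(\theta)$. It is \emph{tame} if $e(\theta,\theta)=0$, and \emph{wild} otherwise.
\item[(c)] A \emph{compatible set} is a set $\UU$ of indecomposable vectors in which any two distinct members are compatible. It is \emph{rigid} if all its members are rigid. A \emph{complement} of $\UU$ is a vector $\eta\notin\UU$ such that $\UU\cup\{\eta\}$ is a compatible set.
\end{itemize}
\end{definition}

Rigid vectors are tame, and rigid compatible sets are the same thing as basic $\tau$-rigid pairs. Any vector $\theta\neq0$ is a positive multiple of a unique primitive vector, which we call the \emph{primitive part} of $\theta$.

Our first main result says that (ii) needs no rigidity at all.

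\begin{theorem}[Theorem \ref{basis}, Proposition \ref{saturation}]\label{intro basis}
The primitive parts of the members of any compatible set are distinct and form part of a basis of $K_0$. Every tame indecomposable vector is primitive.
\end{theorem}

Wild indecomposable vectors need not be primitive (Example \ref{kronecker}), so one has to pass to primitive parts.

Our second main result extends (i) and (iii) to all compatible sets. It shows that having two complements characterizes rigidity.

\begin{theorem}[Theorem \ref{complements}]\label{intro complements}
Let $\UU$ be a compatible set.
\begin{itemize}
\item[(a)] We have $|\UU|\le n$, with equality if and only if $\UU$ comes from a support $\tau$-tilting pair.
\item[(b)] Assume $|\UU|=n-1$. Then $\UU$ has exactly two complements if it is rigid, and no complement otherwise.
\end{itemize}
\end{theorem}

For the existence of two complements in the rigid case we rely on \cite[Theorem 2.18]{AIR}. The non-rigid case comes from a converse to Bongartz completion: a vector is rigid if and only if the vectors compatible with it span $K_0\otimes\R$ (Theorem \ref{converse}).

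The cones of $\tau$-rigid pairs form the \emph{$g$-vector fan} \cite{DIJ}. The cones of arbitrary compatible sets can overlap, since a multiple of a wild indecomposable vector can decompose \cite[Example 5.9]{AI}. Our third main result is that one gets a fan again by passing to suitable multiples.

\begin{theorem}[Theorems \ref{fan} and \ref{fan complements}]\label{intro fan}
The $g$-vector fan is contained in a nonsingular fan $\Sigma(\Lambda)$, defined by canonical decompositions, whose support contains every rational point. Its cones of dimension $n$ are those of the support $\tau$-tilting pairs. A cone of dimension $n-2$ which is not in the $g$-vector fan is a face of at most two cones of dimension $n-1$.
\end{theorem}

The last statement is the form which (iii) takes outside the $g$-vector fan. It is optimal, since each of the numbers $0$, $1$ and $2$ occurs (Example \ref{012}).

Our fourth main result concerns the torsion classes attached to a vector. The definitions are recalled in section \ref{stability}.

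\begin{theorem}[Proposition \ref{saturation}, Theorem \ref{TF}]\label{intro TF}
If a positive multiple of a vector $\theta$ is tame, then $\theta$ is tame, and the TF equivalence class of $\theta$ is the open cone spanned by its canonical summands.
\end{theorem}

We also obtain the following consequence, in which the algebra may be infinite dimensional.

\begin{corollary}[Theorem \ref{CLS}]
Conjecture 6.3 of \cite{CLS} holds. For any quotient of a completed path algebra with $n$ vertices by an admissible ideal, every component cluster has at most $n$ elements, and the $E$-rigid component clusters are exactly those with $n$ elements.
\end{corollary}

We now describe what was known. The bound $|\UU|\le n$ was proved in \cite[Theorem 6.1]{CLS} for sets of tame vectors. Component clusters were studied for acyclic quivers by Scherotzke \cite{Sch} and for the once-punctured torus by Ricke \cite{R}. Asai and Iyama proved linear independence for hereditary algebras and for algebras all of whose vectors are tame \cite[Propositions 6.7 and 7.1]{AI}. The closest work is by Haerizadeh and Yassemi \cite{HY1}. They obtained linear independence and the analog of Theorem \ref{intro complements}(a) under a `non-decreasing condition', and showed that this condition is equivalent to linear independence. They asked whether it can fail, and whether a wild vector can have a tame multiple. Theorems \ref{intro basis} and \ref{intro TF} show that neither happens. In \cite{HY2} they showed that the cone spanned by the summands of all multiples of a vector is rational and simplicial. For path algebras, the prototypes of our results on multiples and on the fan are due to Schofield \cite{S} and Derksen and Weyman \cite{DW}.

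Asai and Iyama conjectured a description of the TF equivalence class of every vector, and proved it for the two classes of algebras just mentioned \cite[Conjecture 1.2, Theorem 1.3]{AI}. Yan and Zhu \cite{YZ} recently disproved the conjecture. By Theorem \ref{intro TF}, every counterexample is wild.

The main tool for Theorem \ref{intro basis} is that a general presentation of $m\theta$ can be defined over a division algebra of degree $m$. We take this idea from the regularity lemma for matrix spaces of Ivanyos, Qiao and Subrahmanyam \cite{IQS} (see also \cite{DM}). We apply it to canonical decompositions, and then reduce modulo prime powers. Section \ref{sec complements} uses in addition a maximal rank property, related to a lemma of Mousavand and Paquette \cite{MP}.

\section{Background and preliminary results}
This section collects the facts on presentations, canonical decompositions and $\tau$-rigid pairs which are needed later. A property holds for a \emph{general} element of a vector space if it holds on a non-empty Zariski open subset.

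\subsection{Presentations and $E$-invariants}
Let $D=\Hom_k(-,k)$ and let $\nu$ be the Nakayama functor. A \emph{presentation} is a morphism $f:P_1\to P_0$ in $\proj\Lambda$, and its \emph{class} is $[P_0]-[P_1]\in K_0$. We put
\[M_f:=\Cok f,\qquad N_f:=\Ker\nu f,\qquad f_X:=\Hom_\Lambda(f,X)\quad(X\in\mod\Lambda).\]
As in \cite[Proposition 2.4]{AIR}, there is an exact sequence
\begin{equation}\label{four term}
0\to\Hom_\Lambda(M_f,X)\to\Hom_\Lambda(P_0,X)\xrightarrow{f_X}\Hom_\Lambda(P_1,X)\to D\Hom_\Lambda(X,N_f)\to0.
\end{equation}
For the class $\theta$ of $f$ we write $\theta(X):=\dim\Hom_\Lambda(P_0,X)-\dim\Hom_\Lambda(P_1,X)$. This extends linearly to $\theta\in K_0\otimes\R$, and depends only on the dimension vector of $X$.

For a second presentation $g:Q_1\to Q_0$, the space $E(f,g)$ is the cokernel of
\begin{equation}\label{linear map}
\Hom_\Lambda(P_0,Q_0)\oplus\Hom_\Lambda(P_1,Q_1)\to\Hom_\Lambda(P_1,Q_0),\qquad(a,b)\mapsto af+gb.
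\end{equation}
Hence $\dim E(f,g)$ is upper semicontinuous, and it equals $e(\theta,\eta)$ for general $(f,g)\in\Hom(\theta)\times\Hom(\eta)$. From \eqref{four term} and \eqref{linear map} we get
\begin{equation}\label{E}
E(f,g)\simeq\Cok f_{M_g}\simeq D\Hom_\Lambda(M_g,N_f)\simeq D\Ker g_{N_f}.
\end{equation}

\subsection{Canonical decompositions}
We use the following theorem of Derksen and Fei.

\begin{proposition}\label{canonical}
\cite[Theorem 4.4]{DF}, \cite[Theorem 2.7]{P}, \cite[Proposition 2.21]{AI}
\begin{itemize}
\item[(a)] For every vector $\theta$ there are indecomposable vectors $\theta_1,\dots,\theta_s$, unique up to order, such that a general element of $\Hom(\theta)$ is a direct sum of indecomposable presentations $f_i\in\Hom(\theta_i)$. We call $\theta=\theta_1\oplus\cdots\oplus\theta_s$ the \emph{canonical decomposition}, and the $\theta_i$ the \emph{canonical summands}.
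\item[(b)] Indecomposable vectors $\theta_1,\dots,\theta_s$ give the canonical decomposition of their sum if and only if $\theta_i$ and $\theta_j$ are compatible for all $i\neq j$.
\end{itemize}
\end{proposition}

Vectors are \emph{sign-coherent} if they lie in a common closed orthant for the basis $[P(1)],\dots,[P(n)]$. The following standard consequences will often be used without comment.

\begin{lemma}\label{rules}
\begin{itemize}
\item[(a)] Pairwise compatible vectors are sign-coherent.
\item[(b)] If $\theta$ and $\theta'$ are sign-coherent, then $e(\theta+\theta',\eta)\le e(\theta,\eta)+e(\theta',\eta)$, and similarly in the second variable. In particular, positive multiples of compatible vectors are compatible.
\item[(c)] If $\theta$ and $\eta$ are compatible, then every canonical summand of $\theta$ is compatible with every canonical summand of $\eta$. The canonical decomposition of a sum of pairwise compatible vectors is the concatenation of their canonical decompositions.
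\item[(d)] A wild canonical summand has multiplicity one. A vector $\theta$ is tame if and only if its canonical summands are tame. In this case the canonical decomposition of $m\theta$ consists of $m$ copies of that of $\theta$.
\end{itemize}
\end{lemma}

\begin{proof}
(a) All elements of $\Hom(\theta)$ and $\Hom(\eta)$ are radical morphisms. If $P_1^\theta$ and $P_0^\eta$ have a common non-zero summand, then \eqref{linear map} is therefore never surjective.

(b) Use direct sums of presentations, together with a general element of $\Hom(\eta)$.

(c) For a general pair $(f,g)$, both presentations decompose canonically and $E(f,g)=0=E(g,f)$. This gives the first statement, and the second follows from Proposition \ref{canonical}(b).

(d) Combine (b), (c) and Proposition \ref{canonical}(b).
\end{proof}

In particular, a non-zero vector is indecomposable if and only if it is not a sum of two non-zero compatible vectors. Thus canonical decompositions are determined by the function $e$.

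\subsection{$\tau$-rigid pairs}
A pair $(M,P)$ with $M\in\mod\Lambda$ and $P\in\proj\Lambda$ is \emph{$\tau$-rigid} if $\Hom_\Lambda(M,\tau M)=0=\Hom_\Lambda(P,M)$. It is \emph{support $\tau$-tilting} if in addition it has $n$ non-isomorphic indecomposable summands. Let $f$ be the direct sum of $P\to0$ and a minimal projective presentation of $M$. Then $(M,P)$ is $\tau$-rigid if and only if $E(f,f)=0$. In this case the two terms of $f$ have no common non-zero summand, and $f$ is determined up to isomorphism by its class \cite[Proposition 2.5, Lemmas 3.4 and 3.5, Theorem 5.5]{AIR}.

Since $E(f,f)=0$ is an open condition, any two general presentations of a rigid vector are isomorphic. It follows that a vector is rigid if and only if its canonical summands are, and that rigid compatible sets correspond bijectively to isomorphism classes of basic $\tau$-rigid pairs. In this language the results we need from \cite{AIR} read as follows.

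\begin{proposition}\label{AIR results}\cite[Theorems 2.10, 2.18 and 5.1]{AIR}
Every rigid compatible set is contained in a rigid compatible set with $n$ elements, and the latter is a basis of $K_0$. A rigid compatible set with $n-1$ elements has exactly two rigid complements.
\end{proposition}

\section{Compatible sets of $g$-vectors}
In this section we show that the canonical decomposition of $m\theta$ is divisible by $m$ in a suitable sense (Theorem \ref{divisibility}). We then show that a vector with a tame multiple is tame (Proposition \ref{saturation}), and deduce the basis theorem (Theorem \ref{basis}). As an application, we construct the fan $\Sigma(\Lambda)$ (Theorem \ref{fan}).

\subsection{Presentations over a division algebra}
Fix $m\ge1$. We choose a field $F\supseteq k$ and a central division $F$-algebra $\Delta$ of dimension $m^2$. For instance, $\Delta$ can be the quotient ring of the skew polynomial ring $k(x_1,\dots,x_m)[y;\sigma]$, where $\sigma$ permutes the variables cyclically. Let $L$ be an algebraic closure of $F$, and fix an isomorphism $\Delta\otimes_FL\simeq M_m(L)$.

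Put $\Lambda_\Delta:=\Lambda\otimes_k\Delta$, and write $(-)_L$ for $-\otimes_kL$. We identify $K_0(\proj\Lambda_L)$ with $K_0$. The rank of \eqref{linear map} for general $(f,g)$ does not change under field extension. Hence $\Lambda$ and $\Lambda_L$ have the same function $e$, and so they have the same canonical decompositions.

Since $\Lambda_\Delta/\rad\Lambda_\Delta\simeq\Delta^n$, every finitely generated projective $\Lambda_\Delta$-module has the form $Q\otimes_k\Delta$ with $Q\in\proj\Lambda$. We have $\Lambda_\Delta\otimes_FL\simeq M_m(\Lambda_L)$. Extension of scalars followed by Morita equivalence gives a functor $\Phi:\mod\Lambda_\Delta\to\mod\Lambda_L$ with
\[\Phi(X\otimes_k\Delta)\simeq X_L^m\qquad\mbox{and}\qquad
\Hom_{\Lambda_\Delta}(Y,Y')\otimes_FL\simeq\Hom_{\Lambda_L}(\Phi Y,\Phi Y').\]
In particular,
\[\Hom_\Delta(\theta):=\Hom_{\Lambda_\Delta}(P_1^\theta\otimes_k\Delta,\,P_0^\theta\otimes_k\Delta)\]
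is an $F$-form of the presentation space of $m\theta$ over $\Lambda_L$. As $F$ is infinite, it is Zariski dense there. So we can choose $f\in\Hom_\Delta(\theta)$ such that $\Phi f$ is a general presentation of $m\theta$.

The first consequence is a form of the regularity lemma of \cite{IQS}.

\begin{lemma}\label{regularity}
For all vectors $\theta$ and $\eta$, the integers $e(m\theta,\eta)$ and $e(\eta,m\theta)$ are divisible by $m$.
\end{lemma}

\begin{proof}
Take a general $g\in\Hom(\eta)$. Choose $f\in\Hom_\Delta(\theta)$ with $\dim_LE(\Phi f,g_L)=e(m\theta,\eta)$, and put $Y:=M_g\otimes_k\Delta$. The map $\Hom_{\Lambda_\Delta}(f,Y)$ commutes with the right action of $\Delta$ on $Y$. Hence the $F$-dimension of its cokernel is divisible by $m^2$. Since $\Phi Y\simeq(M_g)_L^m$, this dimension is $m\cdot e(m\theta,\eta)$ by \eqref{E}. For $e(\eta,m\theta)$, apply the same argument to the kernel of $\Hom_{\Lambda_\Delta}(f,N_g\otimes_k\Delta)$.
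\end{proof}

The next result is the key to this section.

\begin{theorem}\label{divisibility}
If $\eta$ occurs with multiplicity $a$ in the canonical decomposition of $m\theta$, then $a\eta\in mK_0$.
\end{theorem}

\begin{proof}
Choose $f\in\Hom_\Delta(\theta)$ such that $\Phi f$ decomposes canonically. Write $f=\bigoplus_jf_j$, where each $f_j$ is an indecomposable morphism between projective $\Lambda_\Delta$-modules. The terms of $f_j$ have the form $Q\otimes_k\Delta$, so the class of $\Phi f_j$ lies in $mK_0$.

We claim that, for each $j$, all indecomposable summands of $\Phi f_j$ have the same class. Granting this, the Krull--Schmidt theorem shows that $a\eta$ is the sum of the classes of some of the $\Phi f_j$, and the theorem follows.

The $F$-algebra $\Gamma:=\End(f_j)$ is local and finite dimensional, and $\End(\Phi f_j)=\Gamma\otimes_FL$. Let $Z$ be the centre of the division ring $\Gamma/\rad\Gamma$. The simple factors of the semisimple quotient of $\Gamma\otimes_FL$ are indexed by the $F$-embeddings $Z\to L$. The group $\Aut(L/F)$ permutes these embeddings transitively, whether or not $Z/F$ is separable. So for any primitive idempotents $u,u'\in\Gamma\otimes_FL$ there is $\gamma\in\Aut(L/F)$ such that $u'$ is conjugate to $\gamma(u)$. Conjugate idempotents define isomorphic summands, and it remains to compare the summands defined by $u$ and $\gamma(u)$.

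Let $Y$ be one of the two terms of $f_j$. Let $e_i\in\Lambda$ be the idempotent belonging to $P(i)$, and consider the $\Gamma$-module $T:=e_i(Y/\rad Y)$. The multiplicity of $P(i)_L$ in $u(\Phi Y)$ equals
\[\frac1m\dim_Lu(T\otimes_FL).\]
The semilinear bijection $1\otimes\gamma$ maps $u(T\otimes_FL)$ onto $\gamma(u)(T\otimes_FL)$. Hence $u$ and $\gamma(u)$ give the same multiplicities, which proves the claim.
\end{proof}

\subsection{Multiples of tame vectors}
The following answers the second question in \cite[Section 2]{HY1} negatively: no wild vector has a tame multiple.

\begin{proposition}\label{saturation}
Let $\ell\ge1$. If $\ell\theta$ is tame (respectively, rigid), then so is $\theta$. Every tame indecomposable vector is primitive.
\end{proposition}

\begin{proof}
Assume that $\ell\theta$ is tame. For $m=a\ell+1$, Lemma \ref{rules}(b) gives
\[e(m\theta,\ell\theta)\le a\,e(\ell\theta,\ell\theta)+e(\theta,\ell\theta)=e(\theta,\ell\theta).\]
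The left side is divisible by $m$ by Lemma \ref{regularity}, so it is zero for large $a$. The same holds for $e(\ell\theta,m\theta)$. We fix $m\equiv1\pmod\ell$ such that $m\theta$ and $\ell\theta$ are compatible.

For $m'=m+b\ell$, Lemma \ref{rules}(b) now gives $e(m'\theta,m'\theta)\le e(m\theta,m\theta)$. The left side is divisible by $m'$, so $m'\theta$ is tame for large $b$. Fix such an $m'$, and note that it is prime to $\ell$.

Let $\ell\theta=\bigoplus_i\eta_i^{\oplus a_i}$ be the canonical decomposition, with the $\eta_i$ distinct. Applying Lemma \ref{rules}(d) to $\ell\theta$, we see that $\eta_i$ has multiplicity $m'a_i$ in $m'\ell\theta$. Applying it to $m'\theta$, we see that this multiplicity is divisible by $\ell$. Hence $\ell$ divides each $a_i$, and the canonical decomposition of $\theta$ is $\bigoplus_i\eta_i^{\oplus a_i/\ell}$.

Thus $\theta$ and $\ell\theta$ have the same canonical summands. So $\theta$ is tame, and it is rigid if $\ell\theta$ is. If $\ell\theta$ is indecomposable, then $a_1=1$, and hence $\ell=1$.
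\end{proof}

\subsection{The basis theorem}
We can now extend \cite[Theorem 5.1]{AIR} to all compatible sets.

\begin{theorem}\label{basis}
Let $\theta_1,\dots,\theta_r$ be distinct members of a compatible set, with primitive parts $\rho_1,\dots,\rho_r$. Then $\rho_1,\dots,\rho_r$ are part of a basis of $K_0$. In particular, every compatible set is linearly independent.
\end{theorem}

\begin{proof}
Write $\theta_i=d_i\rho_i$. It suffices to show that the list $\rho_1,\dots,\rho_r$ is linearly independent modulo every prime $p$. Assume that it is not. After discarding some of the vectors, we have $r\ge1$ and
\begin{equation}\label{relation}
c_1\rho_1+\cdots+c_r\rho_r\in pK_0,\qquad 1\le c_i\le p-1.
\end{equation}

(i) Assume that all $\theta_i$ are tame. Then $\theta_i=\rho_i$ by Proposition \ref{saturation}, and the vector in \eqref{relation} has canonical decomposition $\bigoplus_i\rho_i^{\oplus c_i}$. Theorem \ref{divisibility} gives $c_1\rho_1\in pK_0$. This is impossible, since $\rho_1$ is primitive.

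(ii) Assume that some $\theta_i$ is wild. Let $p^s$ be the largest power of $p$ which divides one of the $d_i$. Since $d_i=1$ whenever $\theta_i$ is tame, we can renumber so that $\theta_1$ is wild and $p^s$ divides $d_1$. Multiplying \eqref{relation} by a unit modulo $p$, we can arrange that $c_1\equiv d_1/p^s\pmod p$.

No $d_i$ is divisible by $p^{s+1}$. So there are positive integers $b_i$ with
\[b_id_i\equiv p^sc_i\pmod{p^{s+1}},\]
and we can take $b_1=1$. Then
\[\xi:=\theta_1+b_2\theta_2+\cdots+b_r\theta_r\in p^{s+1}K_0.\]
The vectors $\theta_1,b_2\theta_2,\dots,b_r\theta_r$ are pairwise compatible. By Lemma \ref{rules}(c), $\theta_1$ is a canonical summand of $\xi$, and its multiplicity is one because it is wild. Theorem \ref{divisibility} gives $\theta_1\in p^{s+1}K_0$, contrary to the choice of $s$.
\end{proof}

In particular, every algebra satisfies the non-decreasing condition of \cite{HY1}:

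\begin{corollary}
For every vector $\theta$ and $m\ge1$, the vector $m\theta$ has at least as many distinct canonical summands as $\theta$.
\end{corollary}

\begin{proof}
By Lemma \ref{rules}(b)(c), each canonical summand of $\theta$ lies in the real span of the canonical summands of $m\theta$. Both sets are linearly independent.
\end{proof}

\subsection{The canonical fan}
To obtain a fan, we keep only those rays which cannot be split by taking multiples.

\begin{definition}
\begin{itemize}
\item[(a)] A primitive vector $\rho$ is \emph{extremal} if, for every $m\ge1$, all canonical summands of $m\rho$ are positive multiples of $\rho$.
\item[(b)] A \emph{canonical cone} is a cone $\sum_{i=1}^r\R_{\ge0}\rho_i$, where $\rho_1,\dots,\rho_r$ are distinct extremal vectors such that $m\rho_1,\dots,m\rho_r$ are pairwise compatible for some $m\ge1$. It is \emph{rigid} if all its generators $\rho_i$ are rigid.
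\end{itemize}
We write $\Sigma(\Lambda)$ for the set of canonical cones.
\end{definition}

Extremal vectors are indecomposable, and tame indecomposable vectors are extremal by Lemma \ref{rules}(d) and Proposition \ref{saturation}. By Lemma \ref{rules}(c)(d), the canonical cones with tame generators are exactly the cones spanned by compatible sets of tame vectors. In particular, the rigid cones form the $g$-vector fan.

\begin{theorem}\label{fan}
The set $\Sigma(\Lambda)$ is a fan, and the generators of each of its cones are part of a basis of $K_0$. Every vector is a linear combination, with positive integer coefficients, of the generators of a unique canonical cone.
\end{theorem}

\begin{proof}
(i) Let $\sigma$ be a canonical cone, with $\rho_i$ and $m$ as in the definition. Choose one canonical summand of each $m\rho_i$. These form a compatible set with primitive parts $\rho_i$, so the $\rho_i$ are part of a basis by Theorem \ref{basis}. It follows that the faces of $\sigma$ are canonical cones.

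Let $\theta$ be a rational point in the relative interior of $\sigma$. For sufficiently divisible $t$ we have $t\theta=\sum_ib_im\rho_i$ with integers $b_i>0$. By Lemma \ref{rules}(c), the primitive parts of the canonical summands of $t\theta$ are exactly the $\rho_i$. So $\theta$ determines $\sigma$. If two relatively open rational polyhedral cones meet, then they have a rational point in common. Hence distinct canonical cones have disjoint relative interiors, and $\Sigma(\Lambda)$ is a fan.

(ii) It remains to find a cone for a given vector $\theta\neq0$. Let $m\ge1$, and let $m\theta=\bigoplus_i\eta_i^{\oplus a_i}$ be the canonical decomposition, with the $\eta_i$ distinct. Let $\rho_i$ be the primitive part of $\eta_i$. The $\rho_i$ are distinct by Theorem \ref{basis}. By Theorem \ref{divisibility} we have $a_i\eta_i=mc_i\rho_i$ with integers $c_i>0$, so that
\[\theta=\sum_ic_i\rho_i.\]
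Put $w(\theta,m):=\sum_ic_i$. Thus $m\cdot w(\theta,m)$ is the sum of the greatest common divisors of the coordinates of the canonical summands of $m\theta$, counted with multiplicity.

The $\rho_i$ are sign-coherent, so $w(\theta,m)$ is at most the sum of the absolute values of the coordinates of $\theta$. The vectors $mc_i\rho_i$ are pairwise compatible, so Lemma \ref{rules}(c) gives
\begin{equation}\label{monotone}
w(\theta,tm)=\sum_ic_i\,w(\rho_i,tmc_i)\ge\sum_ic_i=w(\theta,m)\qquad(t\ge1).
\end{equation}
Now choose $m$ with $w(\theta,m)$ maximal. Then $w(\rho_i,tmc_i)=1$ for all $i$ and $t$. Applying the inequality \eqref{monotone} to $\rho_i$, we get $w(\rho_i,t)=1$ for all $t$. This says that $\rho_i$ is extremal. The $\rho_i$ have a common multiple of the required kind, since the vectors $mc_i\rho_i$ are pairwise compatible. So they generate a canonical cone.
\end{proof}

\section{Complements}\label{sec complements}
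In this section we prove a converse to Bongartz completion (Theorem \ref{converse}). Together with the basis theorem, it allows us to count complements, both for compatible sets (Theorem \ref{complements}) and for canonical cones (Theorem \ref{fan complements}).

\subsection{Wide subcategories defined by presentations}
Let $\GG$ be a finite set of presentations. No compatibility between its members is assumed. Put
\begin{align*}
\TT&:=\{X\in\mod\Lambda\mid g_X\mbox{ is surjective for all }g\in\GG\},\\
\FF&:=\{X\in\mod\Lambda\mid g_X\mbox{ is injective for all }g\in\GG\},
\end{align*}
and $\WW:=\TT\cap\FF$. By the snake lemma, $\TT$ is closed under factor modules and extensions, and $\FF$ is closed under submodules and extensions. So the image of any map from a module in $\TT$ to a module in $\FF$ lies in $\WW$. The snake lemma then shows that $\WW$ is closed under kernels, cokernels and extensions. It is therefore an abelian length category. The class of each $g\in\GG$ vanishes on $\WW$.

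We say that a presentation $f$ is \emph{compatible with $\GG$} if $E(f,g)=0=E(g,f)$ for all $g\in\GG$. This is an open condition on $f$. By \eqref{E}, it is equivalent to $M_f\in\TT$ and $N_f\in\FF$.

The next lemma is close to an observation in \cite[Section 2]{MP}, proved there by a dimension count: a general presentation $f$ cannot have both a surjection from $M_f$ onto a fixed module $X$ and a non-zero map from $X$ to $\tau M_f$. We need only a single presentation as input, and we deform it directly.

\begin{lemma}\label{maximal rank}
Assume that $M_f\in\TT$ for some $f\in\Hom(\xi)$, and let $S$ be a simple object of $\WW$. Then for general $f'\in\Hom(\xi)$, the map $f'_S$ is surjective if $\xi(S)\ge0$, and injective if $\xi(S)\le0$.
\end{lemma}

\begin{proof}
It suffices to find one $f'$ such that $f'_S$ has maximal rank. Write $f:P_1\to P_0$, and let $x_1,\dots,x_r:P_0\to S$ be a basis of $\Ker f_S=\Hom_\Lambda(M_f,S)$.

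The image of $x=(x_i):P_0\to S^r$ is a factor module of $M_f$ and a submodule of $S^r$, so it lies in $\WW$. If it were proper, it would be killed by a non-zero map $S^r\to S$. Since $\End_\Lambda(S)=k$, this would be a linear relation among the $x_i$. Hence $x$ is surjective.

Put $s:=\min\{r,\dim\Cok f_S\}$. Choose $y_1,\dots,y_r:P_1\to S$ such that $y_1,\dots,y_s$ are linearly independent modulo the image of $f_S$. Since $P_1$ is projective and $x$ is surjective, there is $h:P_1\to P_0$ with $x_ih=y_i$ for all $i$.

Extend $x_1,\dots,x_r$ to a basis of $\Hom_\Lambda(P_0,S)$ by adding $z_1,\dots,z_q$. For $t\in k\setminus\{0\}$, the image of $(f+th)_S$ contains
\[y_1,\dots,y_s,\quad z_1(f+th),\dots,z_q(f+th).\]
These elements are linearly independent for $t=0$, and hence for all but finitely many $t$. Finally, $s+q$ is the smaller of the dimensions of $\Hom_\Lambda(P_0,S)$ and $\Hom_\Lambda(P_1,S)$.
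\end{proof}

This lets us deduce vanishing of $e$ from numerical information.

\begin{proposition}\label{transfer}
Assume that each of the vectors $\theta$ and $\xi$ has a presentation, in $\Hom(\theta)$ and $\Hom(\xi)$ respectively, which is compatible with $\GG$.
\begin{itemize}
\item[(a)] If $\xi(X)\ge0$ for all $X\in\WW$, then $e(\xi,\theta)=0$.
\item[(b)] If $\xi(X)\le0$ for all $X\in\WW$, then $e(\theta,\xi)=0$.
\end{itemize}
\end{proposition}

\begin{proof}
Fix $f\in\Hom(\theta)$ compatible with $\GG$. A general $f'\in\Hom(\xi)$ is also compatible with $\GG$.

(a) Let $X$ be the largest factor module of $M_f$ lying in $\FF$. Then $X\in\WW$, and $X$ has finitely many composition factors in $\WW$. By Lemma \ref{maximal rank}, for general $f'$ the map $f'_S$ is surjective for each of these factors $S$. Hence $f'_X$ is surjective, and $\Hom_\Lambda(X,N_{f'})=0$ by \eqref{four term}. Since $N_{f'}\in\FF$, every map $M_f\to N_{f'}$ factors through $X$. So $E(f',f)=0$ by \eqref{E}.

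(b) Let $Y$ be the largest submodule of $N_f$ lying in $\TT$. Then $Y\in\WW$. As in (a), $f'_Y$ is injective for general $f'$, that is, $\Hom_\Lambda(M_{f'},Y)=0$. Since $M_{f'}\in\TT$, every map $M_{f'}\to N_f$ has image in $Y$. So $E(f,f')=0$.
\end{proof}

\subsection{A converse to Bongartz completion}
For a vector $\theta$, let $C(\theta)\subseteq K_0\otimes\R$ be the subspace spanned by all vectors compatible with $\theta$. This subspace detects whether $\theta$ is rigid, tame or wild.

\begin{theorem}\label{converse}
\begin{itemize}
\item[(a)] If $\theta$ is not rigid, then there is a module $X\neq0$ such that $\theta(X)=0$ and $\xi(X)=0$ for all $\xi\in C(\theta)$.
\item[(b)] The vector $\theta$ is rigid if and only if $C(\theta)=K_0\otimes\R$.
\item[(c)] The vector $\theta$ is tame if and only if $\theta\in C(\theta)$. If $\theta$ is wild, then $C(\theta)$ has codimension at least two.
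\end{itemize}
\end{theorem}

\begin{proof}
Choose vectors $\xi_1,\dots,\xi_s$ which are compatible with $\theta$ and span $C(\theta)$. Choose a general tuple
\[(f,g_1,\dots,g_s)\in\Hom(\theta)\times\Hom(\xi_1)\times\cdots\times\Hom(\xi_s).\]
Then $f$ is compatible with $\GG:=\{g_1,\dots,g_s\}$, and every element of $C(\theta)$ vanishes on the associated category $\WW$.

Assume that $\theta$ is tame. Then $\theta\in C(\theta)$ by definition. If $\theta$ is not rigid, then by \eqref{E} there is a non-zero map $M_f\to N_f$. Its image $X$ lies in $\WW$, so it has the properties in (a).

Assume that $\theta$ is wild. By Proposition \ref{transfer} with $\xi=\theta$, there are $X^+,X^-\in\WW$ with $a:=\theta(X^+)>0$ and $b:=-\theta(X^-)>0$. Then $X:=(X^+)^b\oplus(X^-)^a$ has the properties in (a). Moreover $\theta\notin C(\theta)$, because $\theta$ does not vanish on $\WW$. The dimension vectors of $X^+$ and $X^-$ are non-negative, and $\theta$ has opposite signs on them, so they are linearly independent. This proves (a) and (c).

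The `if' part of (b) follows from (a). Conversely, if $\theta$ is rigid, then by Proposition \ref{AIR results} its canonical summands belong to a rigid compatible set which is a basis of $K_0$. Every member of this set is compatible with $\theta$.
\end{proof}

\subsection{The number of complements}
We now have everything needed for the extension of \cite[Theorem 2.18]{AIR}.

\begin{theorem}\label{complements}
Let $\UU$ be a compatible set.
\begin{itemize}
\item[(a)] We have $|\UU|\le n$, with equality if and only if $\UU$ comes from a support $\tau$-tilting pair.
\item[(b)] Assume $|\UU|=n-1$. Then $\UU$ has exactly two complements if it is rigid, and no complement otherwise.
\end{itemize}
\end{theorem}

\begin{proof}
(a) The set $\UU$ is linearly independent by Theorem \ref{basis}. If some member $\theta$ is not rigid, then $\UU\subseteq\{\theta\}\cup C(\theta)$ lies in a hyperplane by Theorem \ref{converse}(a), so $|\UU|\le n-1$. Hence a compatible set with $n$ elements is rigid, and it comes from a basic $\tau$-rigid pair with $n$ summands. The converse is clear.

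(b) If $\eta$ is a complement, then $\UU\cup\{\eta\}$ is rigid by (a). So a non-rigid $\UU$ has no complement, and every complement of a rigid $\UU$ is rigid. Now apply Proposition \ref{AIR results}.
\end{proof}

Thus the largest non-rigid compatible sets have at most $n-1$ elements, and the non-rigid analog of an almost complete pair has $n-2$ elements. Since a wild vector can have infinitely many indecomposable multiples, we count cones rather than vectors.

\begin{theorem}\label{fan complements}
Let $\sigma$ be a canonical cone.
\begin{itemize}
\item[(a)] If $\dim\sigma=n$, then $\sigma$ is the cone of a support $\tau$-tilting pair.
\item[(b)] If $\dim\sigma=n-1$, then $\sigma$ is a face of exactly two cones of dimension $n$ when it is rigid, and of none otherwise.
\item[(c)] If $\dim\sigma=n-2$ and $\sigma$ is not rigid, then $\sigma$ is a face of at most two cones of dimension $n-1$.
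\end{itemize}
\end{theorem}

\begin{proof}
Assume that $\sigma$ has a non-rigid generator $\rho$, and let $\sigma_1,\dots,\sigma_t$ be canonical cones containing $\sigma$. There is $m\ge1$ such that $m\rho$ is compatible with $m\rho'$ for every generator $\rho'\neq\rho$ of every $\sigma_j$. By Proposition \ref{saturation}, $m\rho$ is not rigid. Theorem \ref{converse}(a) then shows that all the $\sigma_j$ lie in one hyperplane $H$.

In particular, no cone of dimension $n$ contains a non-rigid cone. This gives (a), and (b) follows from Proposition \ref{AIR results}.

For (c), assume that $\sigma$ is a face of three distinct cones of dimension $n-1$. They lie in a common hyperplane $H$, and $\sigma$ spans a hyperplane of $H$. Two of the three cones lie on the same side of it, so their relative interiors meet. This contradicts Theorem \ref{fan}.
\end{proof}

\section{Connection with stability conditions}\label{stability}
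In \cite[Theorem 2.7]{AIR}, support $\tau$-tilting pairs are classified by torsion classes. In this section we show that compatible sets of tame vectors are also determined by torsion classes, and we describe the corresponding TF equivalence classes (Theorem \ref{TF}).

For $\theta\in K_0\otimes\R$, put
\begin{align*}
\overline{\TT}_\theta&:=\{X\in\mod\Lambda\mid\theta(Y)\ge0\mbox{ for all factor modules $Y$ of }X\},\\
\overline{\FF}_\theta&:=\{X\in\mod\Lambda\mid\theta(Y)\le0\mbox{ for all submodules $Y$ of }X\}.
\end{align*}
The modules in $\WW_\theta:=\overline{\TT}_\theta\cap\overline{\FF}_\theta$ are the \emph{$\theta$-semistable} modules of King \cite{Ki}. Following Asai \cite{As}, we call $\theta$ and $\eta$ \emph{TF equivalent} if $\overline{\TT}_\theta=\overline{\TT}_\eta$ and $\overline{\FF}_\theta=\overline{\FF}_\eta$.

Let $g\in\Hom(\theta)$. If $g_X$ is surjective, then so is $g_Y$ for every factor module $Y$ of $X$, and hence $X\in\overline{\TT}_\theta$. Dually, if $g_X$ is injective, then $X\in\overline{\FF}_\theta$. We also need the following known facts.

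\begin{proposition}\label{known TF}
\begin{itemize}
\item[(a)] \cite[Theorem 2.17]{As} TF equivalence classes are convex.
\item[(b)] \cite[Theorem 1.1]{AI} If $\eta_1,\dots,\eta_r$ are the canonical summands of $\theta\in K_0$, then every element of $\sum_i\R_{>0}\eta_i$ is TF equivalent to $\theta$.
\item[(c)] \cite[Theorem 1.5]{AI}, \cite{F} Let $\xi\in K_0$ and $X\in\overline{\TT}_\xi$ (respectively, $X\in\overline{\FF}_\xi$). Then there are $\ell\ge1$ and $f\in\Hom(\ell\xi)$ such that $f_X$ is surjective (respectively, injective).
\end{itemize}
\end{proposition}

The following result holds over any algebra $\Lambda$.

\begin{theorem}\label{TF}
Let $\theta$ be a tame vector, with distinct canonical summands $\eta_1,\dots,\eta_r$.
\begin{itemize}
\item[(a)] An element of $K_0\otimes\R$ vanishes on $\WW_\theta$ if and only if it lies in $\sum_i\R\eta_i$. So the dimension vectors of the $\theta$-semistable modules span a space of dimension $n-r$.
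\item[(b)] The TF equivalence class of $\theta$ is $\sum_i\R_{>0}\eta_i$.
\end{itemize}
\end{theorem}

\begin{proof}
(a) By Proposition \ref{known TF}(b), the open cone $\sum_i\R_{>0}\eta_i$ vanishes on $\WW_\theta$, and hence so does its span. The annihilator of $\WW_\theta$ is a rational subspace. So for the converse it suffices to consider $\theta'\in K_0$ which vanishes on $\WW_\theta$.

Choose $g,g'\in\Hom(\theta)$ with $E(g,g')=0=E(g',g)$. By \eqref{E}, $g'_{M_g}$ is surjective and $g'_{N_g}$ is injective. Hence $M_g\in\overline{\TT}_\theta$ and $N_g\in\overline{\FF}_\theta$.

Let $Y$ be a factor module of $M_g$. Either $\theta(Y)>0$, or $\theta(Y)=0$; in the second case $Y\in\WW_\theta$, so $\theta'(Y)=0$. Only finitely many dimension vectors of such $Y$ occur. The dual statements hold for submodules of $N_g$. Hence, for a large integer $t$, both vectors $\xi^\pm:=t\theta\pm\theta'$ satisfy
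\[M_g\in\overline{\TT}_{\xi^\pm}\qquad\mbox{and}\qquad N_g\in\overline{\FF}_{\xi^\pm}.\]
We apply Proposition \ref{known TF}(c) to these four statements, and pass to a common multiple $\ell$ by taking direct sums. Then for general $f^\pm\in\Hom(\ell\xi^\pm)$, the map $f^\pm_{M_g}$ is surjective and $f^\pm_{N_g}$ is injective. By \eqref{E}, both $f^+$ and $f^-$ are compatible with $\GG:=\{g\}$.

The category $\WW$ associated with $\GG$ is contained in $\WW_\theta$, so $\xi^-$ vanishes on $\WW$. By both parts of Proposition \ref{transfer}, the vectors $\ell\xi^+$ and $\ell\xi^-$ are compatible. Their sum is $2\ell t\theta$. By Lemma \ref{rules}(c)(d), the canonical summands of $\ell\xi^+$ are among $\eta_1,\dots,\eta_r$. Hence $\theta'=\xi^+-t\theta$ lies in $\sum_i\R\eta_i$.

(b) One inclusion is Proposition \ref{known TF}(b). Let $\theta'$ be TF equivalent to $\theta$. It vanishes on $\WW_{\theta'}=\WW_\theta$, so it lies in $\sum_i\R\eta_i$ by (a). Assume that it is not in the open cone. Then the segment from $\theta$ to $\theta'$ contains a point of $\sum_{i\in I}\R_{>0}\eta_i$ for a proper subset $I$ of $\{1,\dots,r\}$. By Proposition \ref{known TF}(a)(b), $\theta$ is TF equivalent to the tame vector $\eta:=\sum_{i\in I}\eta_i$. Thus $\WW_\theta=\WW_\eta$. Applying (a) to $\theta$ and to $\eta$ gives $r=|I|$, a contradiction.
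\end{proof}

Tameness cannot be dropped. In \cite{YZ} there is a vector whose TF equivalence class has dimension two, although all its positive multiples are indecomposable.

\section{Connection with Caldero-Chapoton algebras}
In this section we pass to the setting of \cite{CLS}. Let $k=\mathbb C$, let $Q$ be a finite quiver with $n$ vertices, and let $\mathfrak m$ be the arrow ideal of the completed path algebra $\widehat{kQ}$. Let $A=\widehat{kQ}/I$ with $I\subseteq\mathfrak m^2$. We allow $A$ to be infinite dimensional.

A \emph{decorated representation} is a pair $\mathcal M=(M,V)$, where $M$ is a finite dimensional $A$-module and $V=(V_i)$ is a family of finite dimensional vector spaces indexed by the vertices. An invariant $E_A(\mathcal M,\mathcal N)$ is defined in \cite[Section 3]{CLS}. For irreducible components $Z$ and $Z'$ of the varieties of decorated representations, $E_A(Z,Z')$ denotes its generic value on $Z\times Z'$, and $E_A(Z)$ denotes the generic value of $E_A(\mathcal M,\mathcal M)$ on $Z$.

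The component $Z$ is \emph{strongly reduced} if $E_A(Z)$ equals the generic codimension of an orbit in $Z$. A \emph{component cluster} is a maximal set of indecomposable strongly reduced components in which any two distinct members satisfy $E_A(Z,Z')=0=E_A(Z',Z)$. It is \emph{$E$-rigid} if $E_A(Z)=0$ for all its members.

The following is \cite[Conjecture 6.3]{CLS}.

\begin{theorem}\label{CLS}
Every component cluster of $A$ has at most $n$ elements. It has $n$ elements if and only if it is $E$-rigid.
\end{theorem}

For the proof we recall two facts. For $p\ge2$, let $A_p:=\widehat{kQ}/(I+\mathfrak m^p)$ and $\Lambda_p:=A_p^{\op}$.
\begin{itemize}
\item[(1)] \cite[Lemma 2.2, Proposition 3.5]{CLS} In dimensions smaller than $p$, the algebras $A$ and $A_p$ have the same varieties of decorated representations, and
\[E_A(\mathcal M,\mathcal N)=E_{A_p}(\mathcal M,\mathcal N)=\dim E(f_{\mathcal N},f_{\mathcal M}).\]
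Here $f_{\mathcal M}$ is the direct sum of a minimal projective presentation of the $\Lambda_p$-module $DM$ and of $\bigoplus_iP(i)^{\dim V_i}\to0$.
\item[(2)] \cite[Theorem 1.2]{P}, \cite[Theorem 1.2]{CLS} The strongly reduced components for $A_p$ correspond bijectively to the vectors $\theta$ for $\Lambda_p$. Under $\mathcal M\mapsto f_{\mathcal M}$, general elements of a component correspond to general elements of $\Hom(\theta)$.
\end{itemize}
So, in dimensions smaller than $p$, indecomposable strongly reduced components for $A$ correspond to indecomposable vectors for $\Lambda_p$. The condition $E_A(Z,Z')=0=E_A(Z',Z)$ becomes compatibility, and $E_A(Z)=0$ becomes rigidity.

\begin{proof}[Proof of Theorem \ref{CLS}]
For large $p$, a given finite subset of a component cluster defines a compatible set for $\Lambda_p$ of the same size. By Theorem \ref{complements}(a), a component cluster has at most $n$ elements, and it is $E$-rigid if it has $n$ elements.

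Conversely, consider an $E$-rigid component cluster. There are a module $M$ and a set $J$ of vertices such that, for all large $p$, the cluster corresponds to the $\tau$-rigid pair $(M,\bigoplus_{i\in J}P(i))$ for $\Lambda_p$.

By \cite[Proposition 1.2(b), Theorem 2.7]{AIR}, the category $\Fac M$ of factor modules of finite direct sums of copies of $M$ is a torsion class in $\mod\Lambda_p$. Moreover, the direct sum $T$ of its indecomposable $\Ext$-projective objects is a support $\tau$-tilting $\Lambda_p$-module having $M$ as a summand. The category $\Fac M$ does not depend on $p$. Neither do the groups $\Ext^1$ between its objects, since it is closed under extensions. Hence $T$ does not depend on $p$, and we can take $p>\dim T$.

The modules $T$ and $M$ have the same support. So the support $\tau$-tilting pair of $T$ contains $(M,\bigoplus_{i\in J}P(i))$. By (1) and (2), its summands give $n$ pairwise compatible indecomposable strongly reduced components for $A$, which include the given cluster. By maximality, the cluster has $n$ elements.
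\end{proof}

\section{Examples}
We close with examples showing that our statements cannot be strengthened in the obvious ways.

Let $\Lambda=kQ$ for an acyclic quiver $Q$. The vectors with no canonical summand $-[P(i)]$ can be identified with dimension vectors. Then $e(x,y)$ is the generic dimension of $\Ext^1$, and the indecomposable ones are the Schur roots (see \cite{DF,Sch}). The vector $-[P(i)]$ is compatible with $x$ if and only if $x_i=0$. Compatible dimension vectors satisfy $\langle x,y\rangle\ge0$ and $\langle y,x\rangle\ge0$, where
\[\langle x,y\rangle=\sum_ix_iy_i-\sum_{i\to j}x_iy_j\]
is the Euler form. We also use Kac's theorem \cite{Ka} that a vector $x$ in the fundamental region with $\langle x,x\rangle<0$ is a Schur root.

\begin{example}\label{kronecker}
For the quiver with three arrows from $1$ to $2$, every vector $(m,m)$ with $m\ge1$ is indecomposable and wild. Hence a compatible set need not itself be part of a basis of $K_0$, and primitive parts are needed in Theorem \ref{basis}.

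For the Kronecker quiver, choose indecomposable modules $X_m$ of dimension vector $(m,m)$, for $m\ge1$, in pairwise distinct tubes. Then $\Hom_\Lambda(X_m,\tau X_{m'})=0$ for $m\neq m'$, and the $g$-vectors of the $X_m$ are distinct but proportional. Hence Theorems \ref{basis} and \ref{complements} fail for presentations which are not general.
\end{example}

\begin{example}\label{012}
Let $n=3$. In each of the following cases, $x$ spans a non-rigid canonical cone of dimension $n-2=1$. We count the canonical cones of dimension two which contain it.

(a) Let $Q$ have arrows $1\to2$, $2\to3$ and $1\to3$, and let $x=(1,1,1)$. This is the null root, which is tame and not rigid. The two simple regular modules in the tube of rank two are rigid and compatible with $x$. So $x$ lies in two cones of dimension two.

(b) Let $Q$ be $1\rightrightarrows2\to3$, and let $x=(1,1,0)$. Again $x$ is tame and not rigid. We have
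\[\langle x,y\rangle=y_1-y_2-y_3,\qquad\langle y,x\rangle=y_2-y_1.\]
So a dimension vector compatible with $x$ is a multiple of $x$, and the only complement of $\{x\}$ is $-[P(3)]$. Thus $x$ lies in exactly one cone of dimension two.

(c) Let $Q$ have two arrows $i\to j$ for each $1\le i<j\le3$, and let $x=(1,1,1)$. Then
\[\langle x,y\rangle+\langle y,x\rangle=-2(y_1+y_2+y_3).\]
By Kac's theorem all positive multiples of $x$ are indecomposable, so $x$ is extremal. The formula shows that none of them is compatible with a non-zero dimension vector. None is compatible with any $-[P(i)]$, since $x$ is sincere. So $x$ lies in no cone of dimension two. Component clusters of size one for wild quivers were found in \cite{Sch}.

Thus all three possibilities in Theorem \ref{fan complements}(c) occur. Case (a) also gives a non-rigid compatible set with $n-1$ elements.
\end{example}

\end{document}
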